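\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{deft}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\imax}{\underline{m}}
\newcommand{\loja}{\mathfrak{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\imax_Y^\infty}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\title[Infinite determinacy relative to an analytic ideal]{Infinite determinacy of smooth germs relative to an arbitrary analytic ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

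\begin{document}

\begin{abstract}
We characterize, by a \L ojasiewicz inequality, the smooth germs of an analytic ideal whose right equivalence class is unchanged by all perturbations in the ideal that are flat on a given closed set. No assumption is made on the ideal, on the closed set, or on the diffeomorphisms. For the squares of ideals studied by Sun \& Wilson, Grandjean and Thilliez, the inequality is made explicit and is shown to characterize topological determinacy as well. This settles a problem of Thilliez on determinacy at a point: the answer is positive for critical curves and negative in every higher dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth function germ is infinitely determined when its Taylor series identifies it up to a change of coordinates. Write $\mathcal{E}_n$ for the ring of $C^\infty$ germs at $0\in\R^n$, $\cR$ for the group of germs of $C^\infty$-diffeomorphisms of $(\R^n,0)$, and $J_f$ for the Jacobian ideal of $f$. If $Y$ is a germ of closed set containing $0$, let $\fl$ be the ideal of germs that are flat on $Y$. For $Y=\{0\}$, it is classical \cite{Wall,Wilson} that the inclusions $f+\fl\subset f\circ\cR$ and $\fl\subset J_f$ are equivalent, that they amount to a \L ojasiewicz inequality for $\nabla f$, and that homeomorphisms may be used in place of diffeomorphisms. The equivalence of the two inclusions was extended to arbitrary $Y$ by Kushner \& Terra Leme \cite{KT}.

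For non-isolated singularities, the perturbations have to be taken in an ideal. Let $\psi:(\R^n,0)\to(\R^p,0)$, $p\leq n$, be analytic. Let $I$ be the ideal of $\mathcal{E}_n$ generated by its components, $X$ its zero set, and $\Sigma$ the set of points of $X$ where it is not a submersion. For $f=\sum f_{ij}\psi_i\psi_j\in I^2$, with $f_{ij}=f_{ji}$, put $D_f=\det(f_{ij})$. Sun \& Wilson \cite{SW} considered the case where $X$ is a line, and Grandjean \cite{Gr} that of isolated complete intersection singularities of codimension at most $2$. The most complete result known to us is due to Thilliez \cite{Th1}. He assumes that $X\setminus\Sigma$ is dense in $X$ and that $\Sigma\subset Y$. In the notation of subsection \ref{nota}, he proves that the following conditions are equivalent:
\begin{gather}
f+\fl I^2\subset f\circ\cR^{X\setminus Y}_{\mathrm{fix}},\label{fix}\\
\fl I\subset J_f,\label{jac}\\
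|\nabla f|\text{ satisfies }\loja(\R^n,X\cup Y)\text{ and }D_f\text{ satisfies }\loja(X,Y).\label{oldest}
\end{gather}
The diffeomorphisms in \eqref{fix} fix every point of $X\setminus Y$. For diffeomorphisms that only map $X\setminus Y$ into itself, he obtains \eqref{oldest} under the additional hypothesis that $D_f$ has no zero outside $Y$. He asks whether this hypothesis can be dropped, at least for $Y=\{0\}$. When $X$ is a line, this is the step that he found to be missing in \cite{SW}. His later paper \cite{Th2} gives sufficient conditions for analytic germs in primitive ideals and leaves the converse aside.

We solve the determinacy problem without these restrictions. Theorem \ref{general} deals with any ideal $\fa$ generated by analytic germs, any closed set $Y$, and the full group $\cR$. It says that $f+\fa\fl\subset f\circ\cR$ holds exactly when the $1$-jet of the coefficients of $f$ keeps away, in the sense of \L ojasiewicz, from an explicit analytic set. Theorem \ref{square} works out this condition for $\fa=I^2$ and $\Sigma\subset Y$. There $D_f$ must be replaced by a function $\Delta_f$ which measures the transversality of $(f_{ij})$ to the stratification by rank, and the resulting estimates are necessary even for topological determinacy. Corollary \ref{problem} answers Thilliez's question. Finally, theorem \ref{pointwise} shows that his standing hypothesis $\Sigma\subset Y$ can be omitted, because \eqref{fix} implies it.

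Sufficiency is obtained by Mather's homotopy method. For necessity we start, as in \cite{SW,Th1}, by creating degenerate points along a sequence that tends to $0$. The difficulty is that a diffeomorphism may carry these points anywhere, in particular into $Y$, where nothing is known about $f$. We overcome it by a compactness argument, combined with a use of Sard's theorem inspired by Mather's passage from stability to infinitesimal stability \cite{Ma}. In the holomorphic theory, the tangent space that appears in theorem \ref{square} is due to Pellikaan \cite{Pe}, and jet spaces attached to an ideal were used by Fern\'andez de Bobadilla \cite{FB}. The topological part uses characteristic classes of eigenbundles, in the spirit of Agrachev's work on quadratic maps \cite{Ag}.

\section{Notations and Basic Constructions}

\subsection{Notations}\label{nota}
Statements about subsets of $\R^n$ are meant near $0$. The ring of analytic germs at $0$ is $\mathcal{O}_n$, and $\imax_y$ is the maximal ideal at a point $y$. We put $\delta(x)=\dist(x,Y)$; the distance to the empty set is $1$. The letter $\gamma$ denotes various positive exponents, and $\lesssim$ an inequality up to a constant factor.

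As in \cite{Th1}, a function $g$ \emph{satisfies} $\loja(V,W)$ if $|g(x)|\gtrsim\dist(x,W)^\gamma$ on $V$ for some $\gamma$. By \L ojasiewicz's inequality, an analytic germ $g$ satisfies $\loja(\R^n,g^{-1}(0))$. The sets $\cR^Z$ and $\cR^Z_{\mathrm{fix}}$ consist of the $\Phi\in\cR$ such that $\Phi(Z)\subset Z$ and $\Phi|_Z=\mathrm{id}$, respectively. We also use the group $\cR_Y^\infty$ of those $\Phi\in\cR$ for which $\Phi-\mathrm{id}$ is flat on $Y$, the group $\cR_{(r)}$ of germs of $C^r$-diffeomorphisms of $(\R^n,0)$, and the group $\mathcal{H}_Y$ of germs of homeomorphisms of $(\R^n,0)$ such that $\Phi(Y)=Y$.

\subsection{Flat perturbations along a sequence}
Let $(y_\nu)_{\nu\geq1}$ be a sequence in $\R^n\setminus Y$ that tends to $0$. A sequence $(\varepsilon_\nu)$ is \emph{negligible} if $\varepsilon_\nu=O(\delta(y_\nu)^j)$ for every $j$. Thus $g$ fails to satisfy $\loja(V,Y)$ if and only if $g(y_\nu)$ is negligible for some such sequence in $V$. We always extract a subsequence so that $|y_{\nu+1}|<\delta(y_\nu)/4$. The open balls $U_\nu$ of center $y_\nu$ and radius $\delta(y_\nu)/2$ are then pairwise disjoint and do not meet $Y$.

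\begin{lem}\label{flat}
\emph{(i)} If $v_\nu\in C_c^\infty(U_\nu)$ and $\|v_\nu\|_{C^\nu}\leq2^{-\nu}$, then $\sum v_\nu\in\fl$.

\emph{(ii)} Any negligible sequence of $1$-jets at the points $y_\nu$ is realized by an element of $\fl$.

\emph{(iii)} Any smooth function can be made polynomial near each $y_\nu$, without changing its $1$-jets at these points, by adding an element of $\fl$.
\end{lem}

\begin{proof}
A series of functions $v_\nu\in C_c^\infty(U_\nu)$ that converges in every $C^j$ has a sum which is flat on $Y$. This gives (i). Let $\chi$ be a cutoff function supported in $\{|x|<1/2\}$ and equal to $1$ near $0$. For (ii), multiply the prescribed affine functions by $\chi((x-y_\nu)/\delta(y_\nu))$; the $C^j$-norms of the products are negligible, hence summable. For (iii), let $P_\nu$ be the Taylor polynomial of degree $\nu$ of the function $c$ at $y_\nu$. The $C^\nu$-norm of $\chi((x-y_\nu)/\varepsilon)(P_\nu-c)$ is $O(\varepsilon)$, so (i) applies.
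\end{proof}

\subsection{The instability locus}\label{locus}
Let $h,\alpha_1,\ldots,\alpha_N$ be arbitrary elements of $\mathcal{O}_n$, and put $\fa=(\alpha_1,\ldots,\alpha_N)\mathcal{E}_n$. We consider germs
\[
f=h+\sum_{i=1}^Nc_i\alpha_i,\qquad c=(c_1,\ldots,c_N)\in\mathcal{E}_n^N.
\]
For $h=0$, these are all the elements of $\fa$. Let $j^1c(x)=(x,c(x),dc(x))$ and $\zeta_0=j^1c(0)$. A point of the space of $1$-jets is written $\zeta=(x,a,b)$, where the $a_i$ are numbers and the $b_i$ are covectors on $\R^n$. The covector
\[
G(\zeta)=dh(x)+\sum_{i=1}^N\big(a_i\,d\alpha_i(x)+\alpha_i(x)\,b_i\big)
\]
depends analytically on $\zeta$, and $df=G\circ j^1c$. Let $\cG$ be the sheaf of analytic ideals on the jet space generated by the $n$ components of $G$.

\begin{deft}
The \emph{instability locus} $\cB$ is the set of jets $\zeta$ such that $\alpha_i\notin\cG_\zeta$ for at least one $i$.
\end{deft}

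This is the zero set of the coherent ideal $\cG:(\alpha_1,\ldots,\alpha_N)$. Let $q_l$ be finitely many generators of that ideal near $\zeta_0$, and let $Q_f$ be the ideal of $\mathcal{E}_n$ generated by the germs $q_l\circ j^1c$. The function $\rho=\sum q_l^2$ has zero set $\cB$ near $\zeta_0$, and there are analytic $\R^n$-valued germs $A_i$ at $\zeta_0$ such that
\begin{equation}\label{rel}
\rho\,\alpha_i=G\cdot A_i\qquad(1\leq i\leq N).
\end{equation}

\subsection{Transversal Hessians and their derivatives}\label{hessians}
Let $\psi$, $I$, $X$, $\Sigma$ be as in the introduction, and put $\omega=d\psi_1\wedge\cdots\wedge d\psi_p$. When $\Sigma\subset Y$, \L ojasiewicz's inequality gives
\begin{equation}\label{omega}
|\omega|+|\psi|\gtrsim\delta^\gamma.
\end{equation}
Let $\Sym_p$ be the space of symmetric $p\times p$ matrices, with the scalar product $\mathrm{tr}(ST)$. Write $f\in I^2$ as $f=\langle H\psi,\psi\rangle$, where $H$ is smooth with values in $\Sym_p$. The restriction of $H$ to $X\setminus\Sigma$ is determined by the Hessian of $f$.

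We apply subsection \ref{locus} with $h=0$, $\fa=I^2$ and $c=H$. A jet is now a triple $\zeta=(x,M,L)$, with $M\in\Sym_p$ and $L:\R^n\to\Sym_p$ linear, and
\[
G(\zeta)=2\langle M\psi,d\psi\rangle+\langle L\psi,\psi\rangle.
\]

\begin{deft}
Let $\Delta(\zeta)$ be the determinant of the quadratic form
\[
\mathsf{q}_\zeta(S)=|MS|^2+|\langle S,L\rangle\wedge\omega(x)|^2,\qquad S\in\Sym_p.
\]
For $x\in X$, we put $\Delta_f(x)=\Delta(j^1H(x))$.
\end{deft}

The function $\Delta$ is analytic. Along a bounded sequence of jets, it is negligible if and only if the minimum of $\mathsf{q}_\zeta$ on the unit sphere is. For $x\in X\setminus\Sigma$, the kernel of $\mathsf{q}_\zeta$ is the orthogonal complement of
\begin{equation}\label{span}
\{{}^tRM+MR+L(\tau)\,;\ R\in\R^{p\times p},\ \tau\in T_xX\}.
\end{equation}
Hence $\Delta_f(x)\neq0$ means that $H|_X$ is transverse at $x$ to the manifold of matrices having the same rank as $H(x)$. The corresponding germs are real versions of Pellikaan's singularities $D(k,p)$.

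\begin{lem}\label{compute}
Let $\zeta=(x,M,L)$. If $x\notin X$, then $\zeta\in\cB$ if and only if $G(\zeta)=0$. If $x\in X\setminus\Sigma$, then $\zeta\in\cB$ if and only if $\Delta(\zeta)=0$; moreover, any analytic germ $A$ at $\zeta$ with $G\cdot A\in(\psi)^2$ satisfies $d\psi\cdot A\equiv0$ modulo $(\psi)$.
\end{lem}

\begin{proof}
If $x\notin X$, some $\psi_i^2$ is a unit, and the assertion is clear. If $x\in X\setminus\Sigma$, the $\psi_i$ are part of a coordinate system at $\zeta$. Thus $G\cdot A\in(\psi)^2$ if and only if $M(d\psi\cdot A)\equiv0$ modulo $(\psi)$. Here the entries of $M$ are further coordinates, so $\det M$ is not a zero divisor modulo $(\psi)$. The condition therefore means that $d\psi\cdot A=R\psi$ for some matrix germ $R$, and then
\[
G\cdot A=\langle({}^tRM+MR+L(A))\psi,\psi\rangle.
\]
The values $R(\zeta)$ and $A(\zeta)\in T_xX$ are arbitrary. So the image of $\cG_\zeta\cap(\psi)^2$ in $(\psi)^2/\imax_\zeta(\psi)^2\simeq\Sym_p$ is the space \eqref{span}. Nakayama's lemma concludes the proof.
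\end{proof}

\section{Three Theorems of Infinite Determinacy}

\begin{thm}\label{general}
Let $\fa$ and $f$ be as in subsection \ref{locus}. There is an integer $r$ such that, for every germ of closed set $Y$ containing $0$, the following conditions are equivalent:
\begin{gather}
f+\fa\fl\subset f\circ\cR_{(r)},\label{gCr}\\
f+\fa\fl\subset f\circ\cR,\label{gR}\\
f+\fa\fl\subset f\circ\cR_Y^\infty,\label{gflat}\\
\fl\subset Q_f,\label{gquot}\\
x\mapsto\dist(j^1c(x),\cB)\text{ satisfies }\loja(\R^n,Y).\label{gdist}
\end{gather}
\end{thm}

In the next statement, $T_If$ is the ideal of germs $\xi f$, where $\xi$ runs over the smooth vector field germs such that $\xi I\subset I$.

\begin{thm}\label{square}
Assume $\Sigma\subset Y$. For $f\in I^2$, the following conditions are equivalent:
\begin{gather}
f+\fl I^2\subset f\circ\mathcal{H}_Y,\label{top}\\
f+\fl I^2\subset f\circ\cR,\label{full}\\
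f+\fl I^2\subset f\circ\cR^{X\setminus Y},\label{weak}\\
\fl I^2\subset T_If,\label{tang}\\
|\nabla f|\text{ satisfies }\loja(\R^n,X\cup Y)\text{ and }\Delta_f\text{ satisfies }\loja(X,Y).\label{est}
\end{gather}
\end{thm}

\begin{thm}\label{pointwise}
Assume that $X\setminus\Sigma$ is dense in $X$, and let $Y$ be arbitrary. For $f\in I^2$, each of the conditions \eqref{fix} and \eqref{jac} is equivalent to the conjunction of \eqref{oldest} and $\Sigma\subset Y$.
\end{thm}

\begin{cor}\label{problem}
Let $Y=\{0\}$, and let $\psi$ be any analytic germ with $\Sigma\subset\{0\}$. If $\dim X\leq1$, conditions \eqref{top}--\eqref{est} are equivalent to \eqref{oldest} for every $f\in I^2$. If $\dim X\geq2$, some analytic $f\in I^2$ satisfies \eqref{weak} but not \eqref{oldest}.
\end{cor}

\subsection{Comments}

\begin{rem}
When $X$ is a line, the corollary and \cite{Th1} give the theorem of \cite{SW} with its original group $\cR^X$. They show in addition that topological determinacy is enough to imply it.
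\end{rem}

\begin{rem}
The requirement $\Phi(Y)=Y$ in \eqref{top} is void for $Y=\{0\}$. We do not know whether it can be dropped for every $Y$. There is no such requirement in \eqref{gCr}, \eqref{gR} or \eqref{full}.
\end{rem}

\begin{rem}
Topological determinacy cannot be added to theorem \ref{general}. Take $n=3$, $\fa=(x_1,x_2)^4$, $Y=\{0\}$ and $f=x_1^4+x_2^4$. A rescaling along the rays of the planes $x_3=\mathrm{const}$ absorbs any perturbation in $\fa\fl$. But adding $e^{-1/x_3^2}x_1^2x_2^2$ changes the linear type of the quartic form along the axis, which no diffeomorphism can do.

Density is needed in theorem \ref{pointwise}: for $n=2$, $\psi=x_1^2$, $f=x_1^4$ and $Y=\{0\}$, condition \eqref{fix} holds although $\Sigma=X$.
\end{rem}

\subsection{Examples}

\begin{exam}[the unit ideal]
For $N=1$, $\alpha_1=1$ and $h=0$, we have $\cB=\{b=0\}$. Condition \eqref{gdist} is then the usual inequality for $\nabla f$.
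\end{exam}

\begin{exam}[critical surfaces and threefolds]
Let $Y=\{0\}$. For $n=3$, $\psi=x_1$ and $f=x_2x_1^2$, we find $\Delta_f=1+x_2^2$, and \eqref{est} holds. However, $D_f=x_2$ vanishes on a line. This is the simplest negative answer to the question of \cite{Th1}.

For $n=5$, $\psi=(x_1,x_2)$ and $f=x_3(x_1^2-x_2^2)+2x_4x_1x_2$, no element of $f+\fl I^2$ has a critical point outside $X$. Yet $\Delta_f$ vanishes on the $x_5$-axis, as one sees by taking $S=\mathrm{Id}$. So $f$ is not even topologically determined.
\end{exam}

\begin{exam}[arbitrary hypersurfaces]
Let $f$ be analytic, $\fa=f\mathcal{E}_n$ and $Y=\{0\}$. With $h=0$ and $c=1$, we have $G=a\,df+fb$. If $f\in\cG_{(x,1,0)}$, then setting $a=1$, $b=0$ shows that $f\in J_f$ at $x$. Conversely, if $f=\xi f$ near $x$, then $G\cdot\xi=(a+b\cdot\xi)f$, so $f\in\cG_{(x,1,0)}$. Since $\rho\circ j^1c$ is analytic, \eqref{gR} holds if and only if $f$ belongs to its Jacobian ideal at every point $x\neq0$ near $0$. The singular set of $f^{-1}(0)$ may have any dimension here.
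\end{exam}

\section{Proofs}

The implications \eqref{gflat}$\Rightarrow$\eqref{gR}$\Rightarrow$\eqref{gCr} are trivial. Subsections \ref{suff} and \ref{nec} complete the proof of theorem \ref{general}.

\subsection{Proof of \eqref{gquot}$\Longleftrightarrow$\eqref{gdist}$\Longrightarrow$\eqref{gflat}}\label{suff}
Since $\rho$ is analytic with zero set $\cB$, condition \eqref{gdist} means that $\rho\circ j^1c$ satisfies $\loja(\R^n,Y)$. In that case, by the Leibniz formula, the quotient of an element of $\fl$ by $\rho\circ j^1c$ extends to an element of $\fl$. This gives \eqref{gquot}. In the opposite case, we have $\rho(j^1c(y_\nu))\leq\varepsilon_\nu^4$ along some sequence, with $\varepsilon_\nu>0$ negligible. Every element of $Q_f$ is then $O(\varepsilon_\nu^2)$ at $y_\nu$, while lemma \ref{flat} gives $u\in\fl$ with $u(y_\nu)=\varepsilon_\nu$. So \eqref{gquot} fails.

Assume \eqref{gdist}, and let $u=\sum u_i\alpha_i$ with $u_i\in\fl$. For $s\in[0,1]$, put $c_s=c+(1-s)(u_1,\ldots,u_N)$ and $f_s=f+(1-s)u$. By flatness, $\rho\circ j^1c_s\gtrsim\delta^\gamma$ uniformly in $s$. Hence the vector field
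\begin{equation}\label{field}
\xi_s=\sum_{i=1}^N\frac{u_i}{\rho\circ j^1c_s}\,A_i\circ j^1c_s
\end{equation}
is smooth in $(x,s)$ and flat on $Y\times[0,1]$. By \eqref{rel}, we have $\xi_sf_s=u=-\partial_sf_s$. The flow $\Phi_s$ of $\xi_s$ is defined near $0$ for $s\in[0,1]$, it belongs to $\cR_Y^\infty$, and $f_s\circ\Phi_s$ does not depend on $s$. Thus $f\circ\Phi_1=f+u$.

\subsection{Proof of \eqref{gCr}$\Longrightarrow$\eqref{gdist}}\label{nec}
We first detect the points of $\cB$ at a fixed finite order. The next lemma is a weak form of the uniform Artin--Rees theorem (see \cite{BM}); we include a proof.

\begin{lem}\label{uniform}
There are an integer $k\geq1$ and a neighborhood $\Omega$ of $\zeta_0$ such that, for every $\zeta\in\cB\cap\Omega$, some $\alpha_i$ does not belong to $\cG_\zeta+\imax_\zeta^k$.
\end{lem}

\begin{proof}
Fix $\alpha=\alpha_i$ and complexify, which does not affect ideal membership at real points. We claim that, for each complex analytic set germ $Z$ at $\zeta_0$, there is a $k$ such that $\alpha\in\cG_\zeta+\imax_\zeta^k$ implies $\alpha\in\cG_\zeta$ for $\zeta\in Z$ near $\zeta_0$. By Noetherian induction, we may assume that $Z$ is irreducible, with prime ideal $\mathfrak{p}$, and we may discard a proper analytic subgerm of $Z$.

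Let $\mathcal{A}=\mathcal{O}/\cG$, and let $\mathcal{A}_{\mathfrak p}$ be the localization of $\mathcal{A}_{\zeta_0}$ at $\mathfrak{p}$. If $\alpha=0$ in $\mathcal{A}_{\mathfrak p}$, then $\alpha\in\cG_\zeta$ off a proper subgerm of $Z$. Otherwise, by Krull's theorem, there are $j\geq0$ and $\theta\notin\mathfrak{p}$ such that $\theta\alpha$ lies in $\mathfrak{p}^j\mathcal{A}_{\zeta_0}$ and is not a torsion element of the $\mathcal{O}_{Z,\zeta_0}$-module $\mathfrak{p}^j\mathcal{A}_{\zeta_0}/\mathfrak{p}^{j+1}\mathcal{A}_{\zeta_0}$. Off a proper subgerm, $Z$ is smooth, the coherent $\mathcal{O}_Z$-modules $\mathfrak{p}^l\mathcal{A}/\mathfrak{p}^{l+1}\mathcal{A}$ with $l\leq j$ are locally free, and $\theta\alpha$ is a nowhere vanishing section of the last one.

At such a point $\zeta$, take centered coordinates $(z,w)$ with $Z=\{w=0\}$. As a $\mathbb{C}\{z\}$-module, $\mathcal{A}_\zeta/(w)^{j+1}$ is the direct sum of these free modules. Hence $\theta\alpha\notin\cG_\zeta+(z)+(w)^{j+1}$. This ideal contains $\cG_\zeta+\imax_\zeta^{j+1}$, so $k=j+1$ is suitable.
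\end{proof}

We shall prove the theorem with $r=k+1$. The main point is that a singularity corresponding to a point of $\cB$ can be destroyed by a small perturbation.

\begin{lem}\label{destroy}
Let $\tilde c$ be a polynomial map, and let $y$ satisfy $j^1\tilde c(y)\in\cB\cap\Omega$. For an affine map $t:\R^n\to\R^N$, put $g_t=h+\sum(\tilde c_i+t_i)\alpha_i$. There is a neighborhood $V$ of $y$ with the following property. For almost every small $t$, no germ of $C^k$-diffeomorphism $\phi$ at $y$, with $\phi(y)\in V$, is such that $g_t\circ\phi$ and $g_0$ have the same $k$-jet at $y$.
\end{lem}

\begin{proof}
Put $F(x,t)=g_t(x)$. Let $P=\R[\bar x,\bar t\,]/(\bar x,\bar t\,)^k$ be the algebra of truncated Taylor series in the variables $(x,t)$. Consider three ideals of $P$:
\begin{itemize}
\item $\mathcal{J}(x,t)$ is generated by the series of the $\partial F/\partial x_j$ at $(x,t)$;
\item $\mathcal{J}^+(x,t)$ is generated by these series and by those of the $\alpha_i$;
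\item $\mathcal{J}_0$ is generated by the series of the $\partial g_0/\partial x_j$ at $y$.
\end{itemize}
The dimension of an ideal of $P$ is a lower semicontinuous function of its generators.

The map $(x,t)\mapsto j^1(\tilde c+t)(x)$ is an analytic diffeomorphism which pulls $G$ back to $d_xF$. So lemma \ref{uniform} gives $\dim\mathcal{J}^+(y,0)>\dim\mathcal{J}(y,0)$. For $\lambda\neq0$, the substitution $\bar t\mapsto\lambda\bar t$ is an automorphism of $P$. As $\lambda\to0$, the images of the generators of $\mathcal{J}(y,0)$ tend to those of $\mathcal{J}_0$. Hence $\dim\mathcal{J}(y,0)\geq\dim\mathcal{J}_0$. There is therefore a neighborhood $V$ of $y$ such that
\begin{equation}\label{dims}
\dim\mathcal{J}^+(x,t)>\dim\mathcal{J}_0\quad\text{for }x\in V\text{ and }t\text{ small}.
\end{equation}

Only the $k$-jet of $\phi$ matters. Let $W$ be the set of pairs $(t,\phi)$, where $\phi$ is a polynomial map of degree at most $k$, with $\phi(y)\in V$, $\phi'(y)$ invertible and $g_t\circ\phi-g_0\in\imax_y^{k+1}$. This is an analytic subset of an open set in a finite-dimensional space, hence a countable union of manifolds. By Sard's theorem, almost every $t$ is a regular value of the first projection on each of these manifolds.

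Suppose that $(t,\phi)\in W$ for such a small $t$. Then there is a smooth family $\phi_s$, with $s$ near $0$ in the space of affine maps, such that $\phi_0=\phi$ and $(t+s,\phi_s)\in W$. The map $\Theta(x,s)=(\phi_s(x),t+s)$ is a local diffeomorphism, and
\[
F\circ\Theta-g_0\in(x-y)^{k+1}.
\]
Differentiating in $x$, we see that $\Theta^*$ maps $\mathcal{J}(\phi(y),t)$ onto $\mathcal{J}_0$. Differentiating in $s$, we see that the series of all the derivatives of $F$ with respect to $t$ belong to $\mathcal{J}(\phi(y),t)$. The $\alpha_i$ are among these derivatives. Thus $\dim\mathcal{J}^+(\phi(y),t)=\dim\mathcal{J}_0$, which contradicts \eqref{dims}.
\end{proof}

\subsubsection{Reaching the instability locus}\label{reach}
Assume that \eqref{gdist} fails. There are points $x_\nu\notin Y$ tending to $0$ and jets $\zeta_\nu\in\cB$ such that $\zeta_\nu-j^1c(x_\nu)$ is negligible. Let $y_\nu$ be the base point of $\zeta_\nu$. Then $\delta(y_\nu)\sim\delta(x_\nu)$, and
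\begin{equation}\label{near}
\zeta_\nu-j^1c(y_\nu)\text{ is negligible}.
\end{equation}
By lemma \ref{flat}, there is a map $\tilde c$ such that $\tilde c-c$ is flat on $Y$, $j^1\tilde c(y_\nu)=\zeta_\nu$, and $\tilde c$ is polynomial on a closed ball $C_\nu\subset U_\nu$ centered at $y_\nu$. We may assume that all the $\zeta_\nu$ lie in $\Omega$. Put $g_t=h+\sum(\tilde c_i+t_i)\alpha_i$.

\subsubsection{The compactness argument}
Fix a closed ball centered at $0$ in a neighborhood of which $f$ is defined. Let $\mathcal{F}_\nu$ be the set of $C^{k+1}$ maps $\Phi$ from $C_\nu$ to this ball such that $\|\Phi\|_{C^{k+1}}\leq\nu$ and $|\det\Phi'|\geq1/\nu$. We claim that, for each $\nu$, there are arbitrarily small $t$ such that $g_t|_{C_\nu}\notin f\circ\mathcal{F}_\nu$.

Otherwise, choose $t_m\to0$ outside the null set of lemma \ref{destroy} at $y=y_\nu$, and $\Phi_m\in\mathcal{F}_\nu$ with $g_{t_m}=f\circ\Phi_m$ on $C_\nu$. By Ascoli's theorem, we may assume that $\Phi_m\to\Phi$ in $C^k$. Then $g_0=f\circ\Phi$, and $\Phi'(y)$ is invertible. By the inverse function theorem, there are points $z_m\to y$ such that $\Phi_m(z_m)=\Phi(y)$. Using the local inverse of $\Phi_m$ at $z_m$, put $\phi_m=\Phi_m^{-1}\circ\Phi$. We obtain $\phi_m(y)=z_m$ and $g_{t_m}\circ\phi_m=g_0$ near $y$. For large $m$, this contradicts lemma \ref{destroy}, and the claim is proved.

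Let $\chi_\nu\in C_c^\infty(U_\nu)$ be equal to $1$ on $C_\nu$. Choose $t_\nu$ as in the claim, so small that $\|\chi_\nu t_\nu\|_{C^\nu}\leq2^{-\nu}$. The germ $g$ with coefficients $\tilde c+\sum\chi_\nu t_\nu$ belongs to $f+\fa\fl$, and it equals $g_{t_\nu}$ on $C_\nu$. If we had $g=f\circ\Phi$ with $\Phi\in\cR_{(k+1)}$, then $\Phi|_{C_\nu}$ would belong to $\mathcal{F}_\nu$ for large $\nu$. Hence \eqref{gCr} fails.

\subsection{Proof of the equivalence of \eqref{full}--\eqref{est}}
We apply theorem \ref{general} in the setting of subsection \ref{hessians}. It already shows that \eqref{full} is equivalent to \eqref{gdist} and to \eqref{gflat}.

\subsubsection{From \eqref{gdist} to \eqref{tang}}
Any $u\in\fl I^2$ equals $\xi f$, where $\xi=\xi_1$ is given by \eqref{field}. The functions $\xi\psi_j$ are flat on $Y$, and they vanish on $X\setminus Y$ by lemma \ref{compute}. So their Taylor series at every point belong to the ideal generated by that of $\psi$. For analytic generators, this implies membership in the smooth ideal \cite[Theorem VI.1.1]{Mal}. Thus $\xi I\subset I$.

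\subsubsection{From \eqref{tang} to \eqref{est}}
Suppose that the estimate for $\nabla f$ fails. There are points $y_\nu\to0$, with $e_\nu=\dist(y_\nu,X\cup Y)>0$, and numbers $\varepsilon_\nu>0$, such that $|\nabla f(y_\nu)|\leq\varepsilon_\nu^2$ and $\varepsilon_\nu=O(e_\nu^j)$ for all $j$. Take $\theta\in\fl$ with $\theta(y_\nu)=\varepsilon_\nu$. Since $\theta|\psi|^2\in J_f$, we get $\varepsilon_\nu e_\nu^\gamma\lesssim\varepsilon_\nu^2$, which is absurd.

Suppose that the estimate for $\Delta_f$ fails. There are points $y_\nu\in X\setminus Y$, unit matrices $S_\nu$ and negligible $\varepsilon_\nu>0$ such that $\mathsf{q}_{j^1H(y_\nu)}(S_\nu)\leq\varepsilon_\nu^4$. Take a symmetric matrix $T$, flat on $Y$, with $T(y_\nu)=\varepsilon_\nu S_\nu$. Write $\langle T\psi,\psi\rangle=\xi f$, where $\xi\psi=R\psi$. On $X\setminus\Sigma$, the field $\xi$ is tangent to $X$ and $T={}^tRH+HR+\xi H$. Taking the scalar product with $S_\nu$ at $y_\nu$ gives $\varepsilon_\nu\lesssim\varepsilon_\nu^2/|\omega(y_\nu)|$. This contradicts \eqref{omega}.

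\subsubsection{From \eqref{est} to \eqref{gdist}}
Assume \eqref{est}, and suppose that there are jets $\zeta_\nu=(y_\nu,M_\nu,L_\nu)\in\cB$ satisfying \eqref{near}. If $y_\nu\in X$ for infinitely many $\nu$, then $\Delta(\zeta_\nu)=0$ for these indices. So $\Delta_f(y_\nu)$ is negligible along them, which is excluded.

We may therefore assume that $y_\nu\notin X$, so that $G(\zeta_\nu)=0$. Then $\nabla f(y_\nu)$ is negligible. By \eqref{est}, so are $\dist(y_\nu,X)$ and $w_\nu=\psi(y_\nu)$. Put $v_\nu=w_\nu/|w_\nu|$ and $S_\nu=v_\nu{}^tv_\nu$. The equation $G(\zeta_\nu)=0$ reads
\[
2\langle M_\nu v_\nu,d\psi(y_\nu)\rangle+|w_\nu|\,\langle S_\nu,L_\nu\rangle=0.
\]
It implies $\langle S_\nu,L_\nu\rangle\wedge\omega(y_\nu)=0$ and $|\omega(y_\nu)|\,|M_\nu v_\nu|\lesssim|w_\nu|$. By \eqref{omega}, $\mathsf{q}_{\zeta_\nu}(S_\nu)$ is negligible, and hence so is $\Delta(\zeta_\nu)$. Let $\hat y_\nu$ be a point of $X$ nearest to $y_\nu$. Then $\delta(\hat y_\nu)\sim\delta(y_\nu)$ and $\Delta_f(\hat y_\nu)$ is negligible. This again contradicts \eqref{est}.

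\subsubsection{Preservation of $X\setminus Y$}
Clearly \eqref{weak} implies \eqref{full}. Conversely, \eqref{full} gives \eqref{gflat} and \eqref{est}. Let $f+u=f\circ\Phi$, with $u\in\fl I^2$ and $\Phi\in\cR_Y^\infty$. A point of $X\setminus Y$ is critical for $f+u$, so its image is a critical point of $f$ outside $Y$. By \eqref{est}, this image lies in $X$. Thus \eqref{weak} holds.

\subsection{Proof of \eqref{top}$\Longleftrightarrow$\eqref{gdist}}
Since $\cR_Y^\infty\subset\mathcal{H}_Y$, only the implication from \eqref{top} to \eqref{gdist} needs a proof. We begin by recovering the transversal Hessian from the topology.

For a continuous function $g$, let $\mathcal{S}_g^\pm$ be the graded sheaf associated with
\[
U\mapsto H^*(U,U\cap\{\pm g>0\};\mathbb{Z}).
\]
These sheaves are preserved by topological right equivalence. At a smooth point of the zero level, their stalks vanish if the point is regular, and do not vanish if it is a nondegenerate critical point.

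We call $g=\langle H\psi,\psi\rangle$ \emph{tame} at $y\in X\setminus\Sigma$ if $\mathsf{q}_{j^1H(y)}(v\,{}^tv)\neq0$ for all $v\in\R^p\setminus\{0\}$. This is an open condition on the jet, and it holds if $\Delta_g(y)\neq0$. Let $E^\pm(x)$ be the sum of the eigenspaces of $\pm H(x)$ with nonnegative eigenvalues. The two dimensions $\dim E^\pm(x)$ determine the signature of $H(x)$, by which we mean its numbers of positive, zero and negative eigenvalues.

\begin{lem}\label{sheaf}
Let $g$ be tame at $y$. Near $y$, the function $g$ has no critical zero outside $X$. On any subset of $X$ near $y$ where $H$ has constant signature, $\mathcal{S}_g^\pm$ is the orientation sheaf of the bundle $E^\pm$, placed in degree $\operatorname{rank}E^\pm$.
\end{lem}

\begin{proof}
Use coordinates $(w,z)$ at $y$ with $w=\psi$. For $s\geq0$ and $v\in S^{p-1}$, put $\pi(s,v,z)=(sv,z)$ and $\eta(s,v,z)=\langle H(sv,z)v,v\rangle$, so that $g\circ\pi=s^2\eta$. Tameness says that $0$ is a regular value of $\eta|_{s=0}$. This gives the first assertion.

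It also shows that $\mathcal{N}=\{s\geq0,\ \eta\geq0\}$ is a manifold with corners over a neighborhood of $y$. The map $\pi|_{\mathcal{N}}$ is proper, and it identifies the interior of $\mathcal{N}$ with $\{g>0\}$. Every open subset of $\mathcal{N}$ has the same cohomology as its intersection with the interior. By proper base change, $\mathcal{S}_g^+$ is therefore given on $X$, up to a shift of one degree, by the reduced cohomology of the family of fibres
\[
\mathcal{N}_x=\{v\in S^{p-1}\,;\ \langle H(x)v,v\rangle\geq0\}.
\]
Shrinking the component of $v$ orthogonal to $E^+(x)$ retracts $\mathcal{N}_x$ by deformation onto the unit sphere of $E^+(x)$. This retraction is continuous in $x$ where the signature is constant. The Thom isomorphism gives the result for $\mathcal{S}_g^+$, and we apply it to $-g$ for $\mathcal{S}_g^-$.
\end{proof}

Assume now that \eqref{top} holds and that \eqref{gdist} fails. By \ref{reach}, there is a germ $g=\langle\tilde H\psi,\psi\rangle$ in $f+\fl I^2$ with $j^1\tilde H(y_\nu)\in\cB$ for all $\nu$. By lemma \ref{flat}(i), we are free to add to $\tilde H$ sufficiently small perturbations supported in the balls $U_\nu$. After extraction, one of two cases occurs for all $\nu$.

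\subsubsection{First case: $y_\nu\notin X$, or $g$ is not tame at $y_\nu$}
An arbitrarily small perturbation then produces a critical point in $U_\nu\setminus X$. If $y_\nu\notin X$, the point $y_\nu$ is already critical. Otherwise, take coordinates $(w,z)$ centered at $y_\nu$, with $w=\psi$, and a unit vector $v$ at which tameness fails. At the point $(\varepsilon v,0)$, we have $\partial_wg=O(\varepsilon^2)$ and $\partial_zg=O(\varepsilon^3)$. Adding $T_0+\sum z_lT_l$ to $\tilde H$ changes these derivatives by $2\varepsilon T_0v$ and $\varepsilon^2\langle T_lv,v\rangle$. So they can be cancelled with symmetric matrices $T_0,T_l=O(\varepsilon)$, multiplied by a fixed cutoff function.

Outside $X$, perturbations in $I^2$ are unrestricted. We can thus make this critical point nondegenerate and, by Sard's theorem, make its value $\lambda_\nu$ a regular value of $f$. For the resulting germ $g_1\in f+\fl I^2$, the sheaf $\mathcal{S}^+_{g_1-\lambda_\nu}$ has a nonzero stalk on the level $g_1=\lambda_\nu$, at a point of $U_\nu$. The sheaf $\mathcal{S}^+_{f-\lambda_\nu}$ vanishes on the level $f=\lambda_\nu$. This contradicts \eqref{top}.

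\subsubsection{Second case: $g$ is tame at $y_\nu\in X$, and $\Delta_g(y_\nu)=0$}
We compare $g$ with a generic germ. Let $\theta\in\fl$ be positive outside $Y$. By parametric transversality, for almost every constant $T\in\Sym_p$, the germ $g_0=f+\theta\langle T\psi,\psi\rangle$ has no critical zero outside $X\cup Y$, and $\Delta_{g_0}$ has no zero on $X\setminus Y$.

Let $g_1$ be obtained from $g$ by further small perturbations, which keep it tame at each $y_\nu$. By \eqref{top}, we have $g_1=g_0\circ\Phi$ with $\Phi\in\mathcal{H}_Y$, and in particular $\Phi(y_\nu)\notin Y$. For $g_0$ outside $Y$, and for $g_1$ near $y_\nu$, lemma \ref{sheaf} identifies $X$ with the part of the zero level where $\mathcal{S}^+$ is nonzero. So $\Phi$ induces a homeomorphism of germs
\[
(X,y_\nu)\longrightarrow(X,\Phi(y_\nu)).
\]
It preserves the signature, and it preserves the orientation sheaves of $E^\pm$ on the sets of constant signature. We shall choose $g_1$ so that this is impossible.

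Put $d=n-p$. Near a point $y\in X\setminus Y$ where a transversal Hessian has corank $\kappa\geq1$, its restriction to $X$ is smoothly congruent to a block matrix $\Diag(H_1,K)$. Here $H_1$ is invertible, and $K$ is a germ $(\R^d,0)\to(\Sym_\kappa,0)$. The function $\Delta$ is nonzero at $y$ if and only if $K$ is a submersion. Put $m=\kappa(\kappa+1)/2$. For $\sigma=\pm$, let $\Lambda_\sigma$ be the set where $\sigma K$ is positive semidefinite of rank one.

The germs of $K^{-1}(0)$ and $\Lambda_\sigma$ are defined by the signature. Let $\ell:\Lambda_\sigma\to\R P^{\kappa-1}$ be given by the image of $K$, and let $e$ be the first Stiefel--Whitney class of the tautological line bundle. On $\Lambda_\sigma$, the bundle $E^{-\sigma}$ is isomorphic to the sum of $\ker K$ and a trivial bundle, so $w_1(E^{-\sigma})=\ell^*e$. The following two properties are therefore preserved by $\Phi$:
\begin{enumerate}
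\item[(a)] $d\geq m$, and $K^{-1}(0)$ is a topological manifold of dimension $d-m$;
\item[(b)] for both signs $\sigma$, the class $(\ell^*e)^{\kappa-1}$ is nonzero on $\Lambda_\sigma\cap U$ for every small neighborhood $U$ of $y$.
\end{enumerate}
Both hold when $K$ is a submersion, hence for $g_0$. This is clear for (a). For (b), a local section of $K$ lifts the set $\{\sigma\varepsilon\,v\,{}^tv\,;\,|v|=1\}$ to a copy of $\R P^{\kappa-1}$ on which $\ell$ is a homeomorphism.

For $g$ at $y_\nu$, the map $K$ is not a submersion. If $d<m$, then (a) already fails. If $d\geq m$, we perturb the $2$-jet of $K$ slightly, keeping $K(0)=0$. We arrange that the image of $dK(0)$ is a hyperplane $S^\perp$, and that the Hessian of $\langle S,K\rangle$ is nondegenerate on $\ker dK(0)$. By the Morse lemma with parameters, there are coordinates $(z',z'')$ on $X$ such that $z'$ is the component of $K$ in $S^\perp$ and
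\[
\langle S,K\rangle=Q(z'')+\varphi(z'),\qquad\varphi(z')=O(|z'|^2),
\]
where $Q$ is a nondegenerate quadratic form in $d-m+1$ variables.

If $Q$ is indefinite, then $K^{-1}(0)$ is a cone over a product of two spheres. Its local homology at the vertex has total rank $3$, so (a) fails.

If $Q$ is definite, we may change the sign of $S$ so that $\langle S,K\rangle\geq-C|K|^2$. Choose a unit vector $v$ and a sign $\sigma$ with $\sigma\langle Sv,v\rangle<0$. Then $K$ does not take the value $\sigma\lambda\,v\,{}^tv$ for small $\lambda>0$. Thus $\ell$ omits the point $[v]$ on $\Lambda_\sigma$ near $y_\nu$. Since $e^{\kappa-1}$ vanishes on $\R P^{\kappa-1}\setminus\{[v]\}$, property (b) fails.

In every case we have a contradiction. This ends the proof of theorem \ref{square}.

\subsection{Proof of theorem \ref{pointwise}}
The implication \eqref{jac}$\Rightarrow$\eqref{fix} is proved in \cite{Th1} by Tougeron's implicit function theorem, without any use of the inclusion $\Sigma\subset Y$. In view of the theorem recalled in the introduction, it remains to show that \eqref{fix} implies $\Sigma\subset Y$.

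Assume \eqref{fix}, and suppose that some points $y_\nu\in\Sigma\setminus Y$ tend to $0$. Since $\cR^{X\setminus Y}_{\mathrm{fix}}$ is a group, we may replace $f$ by any element of $f+\fl I^2$. So we may assume that $H$ is polynomial near each $y_\nu$. For $\tau\in\R^2$, put $g_\tau=\tau_1f+\tau_2|\psi|^2$.

\subsubsection{Construction of an Euler field}
For some $y=y_\nu$, every $g_\tau$ with $\tau$ near $(1,0)$ is equivalent to $f$ at $y$ by a local diffeomorphism that fixes $X$ pointwise. Indeed, otherwise lemma \ref{flat}(i) would assemble counterexamples at all the $y_\nu$ into a counterexample to \eqref{fix}.

Let $\mathfrak{b}$ be the ideal of analytic germs at $y$ that vanish on $X$. The Taylor series at $y$ of a smooth germ vanishing on $X$ lies in the formal ideal generated by $\mathfrak{b}$ \cite[Theorem VI.3.5]{Mal}. Hence, for each $j$, the $j$-jets of the above diffeomorphisms form an algebraic group whose orbit through $g_\tau$ has tangent space $\mathfrak{b}J_{g_\tau}$ modulo $\imax_y^{j+1}$. The jets of the $g_\tau$, for $\tau$ near $(1,0)$, lie in one orbit. Differentiating in the radial direction gives
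\[
g_\tau\in\mathfrak{b}J_{g_\tau}+\imax_y^{j+1}.
\]
This is an equality of ranks of two matrices that depend linearly on $\tau$. As it holds on an open set, it holds outside a proper algebraic subset of $\R^2$. Choose $\tau$ outside all these countably many subsets, with $\tau_1H(y)+\tau_2\mathrm{Id}$ positive definite, and put $g=g_\tau$. By Krull's theorem, there is an analytic vector field $\xi$ near $y$ such that
\[
\xi|_X=0,\qquad\xi g=g,\qquad|\psi|^2\lesssim g\lesssim|\psi|^2.
\]

\subsubsection{Conclusion}
Let $x\in X\setminus\Sigma$ be near $y$. The map $d\xi(x)$ vanishes on $T_xX$. The Hessian of $g$ is positive definite on $\R^n/T_xX$, and the equation $\xi g=g$ shows that the map induced by $d\xi(x)-\frac12\mathrm{Id}$ on this quotient is skew-symmetric for it. So $d\xi(x)$ has $p$ eigenvalues with real part $1/2$, and its other eigenvalues are zero. By density, the same is true of $d\xi(y)$.

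Let $W^u$ be the strong unstable manifold of $\xi$ at $y$. It is smooth and has dimension $p$. For a suitable Euclidean norm, $\log|x-y|$ increases with speed at least $2/5$ along the trajectories in $W^u\setminus\{y\}$ near $y$. In particular $\xi$ has no zero there, so $g>0$ there. A point $x\in W^u\setminus\{y\}$ reaches a fixed small sphere around $y$ in a time $t\leq-\frac52\log|x-y|+O(1)$, during which $g$ is multiplied by $e^t$. Hence $g(x)\gtrsim|x-y|^{5/2}$, that is,
\[
|\psi(x)|\gtrsim|x-y|^{5/4}\quad\text{on }W^u.
\]
It follows that $d\psi(y)$ is injective on $T_yW^u$. So it has rank $p$, contrary to $y\in\Sigma$.

\subsection{Proof of corollary \ref{problem}}
We have $\mathsf{q}_{j^1H}(S)\gtrsim D_f^2|S|^2$, so \eqref{oldest} always implies \eqref{est}. If $X=\{0\}$, the converse is trivial.

\subsubsection{The case $\dim X=1$}
The germ $X$ is a finite union of analytic arcs $x(s)$, $s\geq0$. If $D_f$ does not satisfy $\loja(X,\{0\})$, then $D_f(x(s))$ is flat at $s=0$ for one of these arcs. The Taylor series of $M(s)=H(x(s))$ is then a singular matrix over $\R[[s]]$. By Borel's lemma, there is a smooth $v(s)$, with $v(0)\neq0$, such that $Mv$ is flat. Then
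\[
\langle M'v,v\rangle=\langle Mv,v\rangle'-2\langle Mv,v'\rangle
\]
is flat as well. The vector $x'(s)$ spans the tangent line to $X$, and its length is bounded below by a power of $s$. Hence $\mathsf{q}_{j^1H(x(s))}(v\,{}^tv)$ is $O(s^j)$ for all $j$, and \eqref{est} fails.

\subsubsection{The case $\dim X\geq2$}
Choose an analytic curve germ $\Gamma\subset X$, and generators $\varphi_i$ of its ideal in $\mathcal{O}_n$. Their differentials have rank $n-1$ on $\Gamma\setminus\{0\}$. Put
\[
\varphi=\sum\lambda_i\varphi_i,\qquad f=\varphi\psi_1^2+\psi_2^2+\cdots+\psi_p^2.
\]
By parametric transversality, for almost every $\lambda$, the value $0$ is regular both for $\varphi$ on $X\setminus\Gamma$ and for $f$ on $\{\psi_1\neq0\}$. Since $n-1>p$, for generic $\lambda$ the analytic form $d\varphi\wedge\omega$ does not vanish identically on any half-branch of $\Gamma$. It then has no zero on $\Gamma\setminus\{0\}$ near $0$. As $H=\Diag(\varphi,1,\ldots,1)$, it follows that $\Delta_f$ has no zero on $X\setminus\{0\}$.

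The analytic germ $f$ vanishes on its critical set. This set is therefore contained in $\{f=\psi_1=0\}=X$. \L ojasiewicz's inequality, applied to $|\nabla f|^2$ and to $\Delta\circ j^1H+|\psi|^2$, now gives \eqref{est}, hence \eqref{weak}. But $D_f=\varphi$ vanishes on $\Gamma$, so \eqref{oldest} fails.

\end{document}
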